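# Inference with learned clusters: subexponential growth and arbitrary choice of the number of clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Hansen, Kozbur and Villacorta proved that cluster-based tests remain valid when the clusters are learned from a metric. Their result needs an Ahlfors regular, coarsely Euclidean and convex index space, a bounded number $k$ of clusters, and the assumption that selecting $k$ from the data is harmless. We give a polynomial-time clustering rule that needs only subexponential volume growth. The Ibragimov–Müller and Canay–Romano–Shaikh tests are then valid uniformly over $k=o(\sqrt n)$, and conventional clustered standard errors uniformly over $k=o(n)$. An arbitrary data-dependent choice of $k\ge\kappa$ raises the asymptotic size by at most $C\sqrt{\log\kappa/\kappa}$. The growth condition, both ranges of $k$, and this rate are sharp.

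## 1. Previous results and what is new

We study three tests based on a partition of dependent data into $k$ clusters: the $t$-test of Ibragimov and Müller [12] (IM), the sign test of Canay, Romano and Shaikh [5] (CRS), and the test with clustered standard errors of Bester, Conley and Hansen [3] (CCE). Those papers take a given partition with fixed $k$. The best results I know for constructed partitions are the following.

* **Cao, Hansen, Kozbur and Villacorta** [6, Theorems 3 and 5–7] prove size control for IM and CRS with $k$-medoids clusters, under the hypotheses in the table below. Their Condition 6 assumes that selecting $k$ does not affect rejection probabilities. They verify their Gaussian approximation only for bounded $k$.
* **Leung** [13] shows for networks and fixed $k$ that low conductance is necessary and sufficient for asymptotic independence of the clusters. He proposes spectral clustering.
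* **Leung** [14] proves that $k$-medoids clusters remain balanced for growing $k$ in Ahlfors regular spaces. His inference results concern cluster-randomized trials with nonrandom $k$, under an additional bound on annuli.

Theorem 1 improves on [6] as follows.

| | [6] | Theorem 1 |
|---|---|---|
| Geometry | Ahlfors regular, coarsely Euclidean, convex | subexponential growth (sharp) |
| Number of clusters | bounded | $o(\sqrt n)$ for IM and CRS, $o(n)$ for CCE (sharp) |
| Tests | IM, CRS | IM, CRS, CCE |
| Selected $\hat k$ | Condition 6 | Condition 6, or any $\hat k\ge\kappa$ at cost $\sqrt{\log\kappa/\kappa}$ (sharp) |
| Power | no result | that of the known-variance test, for any $\hat k\to\infty$ |

Our moment and mixing assumptions are implied by those of [6]. We replace $k$-medoids by another rule, and Theorem 3 shows that this is necessary. Theorem 3 also gives a result for $k$-medoids itself, with growing $k$ and without convexity.

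The main new tool is Proposition 4, which controls the cluster variance estimator at all $k$ simultaneously with only $2+\mu$ moments.

## 2. Setting and results

### Assumptions

For each $n$, let $(X,d)$ be a nonrandom metric space with $n$ points and closed balls $B(i,r)$. As in [6], we observe $(y_i,x_i,z_i)_{i\in X}$ with
$$y_i=x_i'\beta+u_i,\qquad Ez_iu_i=0,\qquad Ez_ix_i'=M,$$
where $M$ is a fixed invertible matrix. We test $H_0:\theta=\theta_0$ for $\theta=e_1'\beta$. Put
$$\zeta_i=(z_iu_i,\ z_ix_i'-M),\qquad \xi_i=e_1'M^{-1}z_iu_i,\qquad \sigma_n^2=n^{-1}\operatorname{Var}\sum_i\xi_i .$$

Consider two sets at distance at least $r$, with at most $g$ and $g'$ points. Let $\alpha_{g,g'}(r)$ be the supremum, over $n$ and all such pairs of sets, of the strong mixing coefficient between the corresponding families of $\zeta_i$.

**(G)** $|B(i,r)|\le V(r)$ for a nondecreasing function $V$, independent of $n$, with $\liminf_{r\to\infty}r^{-1}\log V(r)=0$.

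**(D)** There are $\mu>0$, $\gamma\in(0,1)$ and $c,C>0$ such that, with $a=\max(\alpha_{1,\infty},\alpha_{1,1}^{\mu/(2+\mu)})$, for all $n$, $i\in X$ and $A\subseteq X$,
$$E\|\zeta_i\|^{2+\mu}\le C,\qquad \sum_{l\in X}\big[a(d(i,l))^\gamma+\alpha_{2,2}(d(i,l))\big]\le C,\qquad \operatorname{Var}\sum_{l\in A}\xi_l\ge c|A|.$$

Since $n$ is unbounded, (D) forces $a(r)\to0$.

Conditions 1 and 5 of [6] imply (G) and (D). Their Condition 1 is *Ahlfors regularity of dimension $\delta\ge1$*:
$$\min(n,C^{-1}r^\delta)\le|B(i,r)|\le\max(Cr^\delta,1).$$
Their Condition 5 gives the moment and variance bounds. It also gives $a(r)=O(r^{-\nu-\epsilon})$ for some $\epsilon>0$, and $\sum_r r^{\nu-1}\alpha_{2,2}(r)<\infty$. Here $\nu$ is the dimension of a bi-Lipschitz Euclidean embedding of $(X,d^{3/4})$, so $\nu\ge\delta$ by counting points in balls. Summing over dyadic annuli yields (D).

### The clustering rule

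Start from the partition $\{X\}$. For $t=\lceil\log_2n\rceil,\dots,2,1$, refine the current partition to a partition $\mathcal P_t$. To do so, repeat the following on each current piece $R$ until it is empty.

1. Take any $x\in R$ and the least integer $j\ge0$ such that
$$|R\cap B(x,(j+1)t)|\le(1+2^{-t})\,|R\cap B(x,jt)|.$$
2. Make $R\cap B(x,jt)$ a piece of $\mathcal P_t$ and delete it from $R$.

Number the points $1,\dots,n$ so that every piece of every $\mathcal P_t$ is an interval. For each $k$, the clusters are
$$\mathsf C_{kj}=\{i:(j-1)n/k<i\le jn/k\},\qquad j=1,\dots,k.$$

The rule uses only $d$, has no tuning parameter, and takes $O(n^2\log^2n)$ operations. Step 1 is the classical ball-growing step of Awerbuch [1]. See [11] for its recent use under growth bounds.

### The tests

For $T\in\mathbb R^k$, let $t(T)$ be the one-sample $t$-statistic and $\pi_t(T)$ its two-sided $t_{k-1}$ p-value. Let
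$$\pi_\pm(T)=2^{-k}\,\#\Big\{\varepsilon\in\{\pm1\}^k:\Big|\sum_j\varepsilon_jT_j\Big|\ge\Big|\sum_jT_j\Big|\Big\}.$$
Let $\hat\beta,\hat\theta,\hat u_i$ be the full-sample IV estimates and residuals, and $\hat M=n^{-1}\sum_i z_ix_i'$. Let $\hat\theta_j$ be the IV estimate on $\mathsf C_{kj}$.

* **IM and CRS.** Put $T_{kj}=(\sqrt n/k)(\hat\theta_j-\theta_0)$. The p-value is $p_k=\pi_t(T_k)$ for IM and $p_k=\pi_\pm(T_k)$ for CRS.
* **CCE.** The p-value is $p_k=\pi_t(T_k)$, where
$$T_{kj}=n^{-1/2}e_1'\hat M^{-1}\sum_{i\in\mathsf C_{kj}}z_i\hat u_i+\frac{\sqrt n}{k}(\hat\theta-\theta_0).$$
Because $\sum_i z_i\hat u_i=0$, we have $t(T_k)=\sqrt{(k-1)/k}\,(\hat\theta-\theta_0)/\hat V^{1/2}$, with $\hat V$ the usual cluster covariance estimator.

An undefined p-value is set to 1. The infeasible known-variance p-value is
$$p^*=2\Phi(-\sqrt n\,|\hat\theta-\theta_0|/\sigma_n).$$

### Results

**Theorem 1.** *Assume (G) and (D). Let $K_n=o(\sqrt n)$ for IM and CRS, and $K_n=o(n)$ for CCE.*

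**(a)** *Under $H_0$,*
$$\limsup_n\max_{2\le k\le K_n}P(p_k\le\alpha)\le\alpha .$$
*This holds for every $\alpha\in(0,1)$ for CRS, and for $\alpha\le2\Phi(-\sqrt3)$ for IM and CCE.*

**(b)** *Under $H_0$, for every $\alpha\in(0,1)$ and every integer $\kappa\ge2$,*
$$\limsup_nP\Big(\min_{\kappa\le k\le K_n}p_k\le\alpha\Big)\le\alpha+C\sqrt{\frac{\log\kappa}{\kappa}},$$
*where $C$ does not depend on $\alpha$ or $\kappa$.*

**(c)** *If $\kappa_n\to\infty$, however slowly, and $h=\sqrt n(\theta-\theta_0)$ is bounded, then*
$$\max_{\kappa_n\le k\le K_n}|p_k-p^*|\to0\quad\text{in probability.}$$

Now let $\hat k\in[2,K_n]$ be selected from the data. Condition 6 of [6] gives
$$P(p_{\hat k}\le\alpha)\le\sum_kP(\hat k=k)P(p_k\le\alpha)+o(1).$$
So (a) yields the size control proved in [6], including for any selected threshold $\hat\alpha\le\alpha$.

Parts (b) and (c) need no such condition. If $\hat k\to\infty$ in probability, the test has asymptotic size exactly $\alpha$, at every level, and the local power of the known-variance test. This holds even if $\hat k$ is chosen to minimize the p-value over $[\kappa_n,K_n]$.

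In the next theorem, a *location model* has $x_i=z_i=1$.

**Theorem 2 (sharpness).** *Fix $\alpha\in(0,1)$. All probabilities are under $H_0$.*

**(i)** *Let $V\ge1$ be nondecreasing with $\liminf r^{-1}\log V(r)>0$, and let $\epsilon\in(0,1)$. There is a sequence of spaces with growth at most $V$, carrying Gaussian location models that satisfy (D), with the following property. For every partition into $k\ge2$ clusters of size at least $\epsilon n/k$, IM and CCE reject with probability at least $1-\epsilon$. So does CRS whenever it can reject at all, that is, when $2^{1-k}\le\alpha$.*

**(ii)** *Theorem 1(a) fails for IM and CRS if $K_n\ne o(\sqrt n)$, and for CCE if $K_n\ne o(n)$.*

**(iii)** *In the i.i.d. Gaussian location model with $K_n\to\infty$, each of the three tests satisfies, for all large $\kappa$,*
$$\liminf_nP\Big(\min_{\kappa\le k\le K_n}p_k\le\alpha\Big)\ge\alpha+c_\alpha\sqrt{\frac{\log\kappa}{\kappa}},\qquad c_\alpha>0 .$$

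As in [6], a *$k$-medoids partition* is a Voronoi partition for $k$ points of $X$, called medoids, such that no single swap of a medoid lowers the cost $\sum_id(i,\text{medoids})^2$.

**Theorem 3 ($k$-medoids).** *Let $X\subset\mathbb R^\nu$ be Ahlfors regular of dimension $\delta$, and assume (D).*

**(i)** *If $\delta>\nu-1$, Theorem 1(a) holds for IM and CRS with any $k$-medoids partitions and $K_n=o(\sqrt n)$.*

**(ii)** *If $\nu=2$ and $\delta=1$, IM with the globally optimal 2-medoids partition can have asymptotic size arbitrarily close to 1.*

Below, $c,C>0$ may change from line to line and never depend on $n$ or $k$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_{L^s}$ is the norm of a random variable.

## 3. The clusters separate few close pairs

Let $N_r(k)$ be the number of ordered pairs at distance at most $r$ that lie in different clusters $\mathsf C_{kj}$.

**Lemma 1.** *Under (G), if $K_n=o(n)$, then $\max_{k\le K_n}N_r(k)=o(n)$ for every fixed $r$.*

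*Proof.* Fix an integer $t\ge\max(r,1)$. By (G) there is an integer $j_t$ with $V(j_tt)<(1+2^{-t})^{j_t}$. Step 1 therefore stops at some $j<j_t$, and pieces of $\mathcal P_t$ have at most $L_t=V(j_tt)$ points.

When a piece $R\cap B(x,jv)$ is removed at level $v$, mark the points of $R\cap B(x,(j+1)v)$ outside it. Level $v$ marks at most $2^{-v}n$ points. So the levels $v\ge t$ mark at most $2^{1-t}n$ points in total.

Suppose $d(i,l)\le r$ and $i,l$ lie in different pieces of $\mathcal P_t$. They were first separated at a level $v\ge t$, when one was removed and the other stayed in $R$. By the triangle inequality, the one that stayed was marked.

Pieces of $\mathcal P_t$ are intervals, so at most $k-1$ of them meet more than one cluster. Hence
$$N_r(k)\le V(r)(2^{2-t}n+kL_t).$$
Let $n\to\infty$ and then $t\to\infty$. ∎

We use the standard covariance inequalities for variables $U,U'$ with strong mixing coefficient $\alpha_0$:
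$$|\operatorname{Cov}(U,U')|\le C\alpha_0\|U\|_{L^\infty}\|U'\|_{L^\infty},\qquad |\operatorname{Cov}(U,U')|\le C\alpha_0^{\mu/(2+\mu)}\|U\|_{L^{2+\mu}}\|U'\|_{L^{2+\mu}}.$$
The second, due to Davydov, gives
$$|\operatorname{Cov}(\xi_i,\xi_l)|\le Ca(d(i,l)),\qquad \sum_l|\operatorname{Cov}(\xi_i,\xi_l)|\le C.\tag{1}$$
Consequently, for every $r$,
$$\frac1n\sum_{i,l\text{ in different clusters}}|\operatorname{Cov}(\xi_i,\xi_l)|\le C\Big(\frac{N_r(k)}n+a(r)^{1-\gamma}\Big).\tag{2}$$
By Lemma 1, the left side tends to zero uniformly in $k\le K_n$.

## 4. Sums over arbitrary sets

Sections 4 and 5 use only the moment and mixing bounds in (D). They therefore also apply with any coordinate of $\zeta_i$ in place of $\xi_i$.

For real $m\ge1$, an *$m$-sum* is a variable $S=m^{-1/2}\sum_iw_i\xi_i$ with nonrandom weights $|w_i|\le A$, at most $Am$ of them nonzero. Here $A$ is any fixed constant. Multiplicative constants may depend on $A$, but exponents do not. By (1), $ES^2\le C$.

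For $0<\tau\le1$ let $f_\tau(x)=2\tau^{-2}(1-\cos\tau x)$. Then
$$0\le x^2-f_\tau(x)\le\tau^{s-2}|x|^s\qquad(2\le s\le4).\tag{3}$$

**Lemma 2.** *There are $c>0$ and $s\in(2,3]$ such that every $m$-sum satisfies*
$$|Ee^{\mathrm iS}-e^{-ES^2/2}|\le Cm^{-c},\qquad E|S|^s\le C.$$

*Proof.* The first bound is a quantitative form of Bolthausen's argument [4], with a telescoping step as in Dedecker [8].

*Truncation.* Put $\epsilon=m^{-1/8}$ and $L=m^{(1-\gamma)/24}$. Let $\eta_i$ be $w_i\xi_i1\{|\xi_i|\le L\}$ minus its mean, and let $U=m^{-1/2}\sum_i\eta_i$.

Define $\mu'<\mu$ by $\mu'/(2+\mu')=\gamma\mu/(2+\mu)$. Then $\|w_i\xi_i-\eta_i\|_{L^{2+\mu'}}\le CL^{-c}$. Davydov's inequality with $\mu'$, together with (D), gives $\|S-U\|_{L^2}\le CL^{-c}$. It therefore suffices to prove the first bound for $U$.

*Characteristic function.* Write $l\sim i$ if $l=i$ or $a(d(i,l))>\epsilon$. This relation is symmetric. By (D), each $i$ has at most $v=Cm^{1/8}$ such neighbours, and $\sum_{l\not\sim i}a(d(i,l))\le C\epsilon^{1-\gamma}$.

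Put $U_i=m^{-1/2}\sum_{l\sim i}\eta_l$, $Q=m^{-1/2}\sum_i\eta_iU_i$ and $\varphi(t)=Ee^{\mathrm itU}$. Expanding $1-e^{-\mathrm itU_i}$ gives, for $0\le t\le1$,
$$\varphi'(t)=\mathrm i\,m^{-1/2}\sum_iE\eta_ie^{\mathrm it(U-U_i)}-tE\,Qe^{\mathrm itU}+O(L^3v^2m^{-1/2}).\tag{4}$$

Fix $i$. List the points $l\not\sim i$ by increasing distance from $i$, and delete their terms from $U-U_i$ one at a time. This writes $e^{\mathrm it(U-U_i)}-1$ as a telescoping sum. The term for $l$ is bounded by $CLm^{-1/2}$ and depends only on points at distance at least $d(i,l)$ from $i$. Its covariance with $\eta_i$ is thus at most $CL^2m^{-1/2}a(d(i,l))$ in modulus. So the first term in (4) is $O(L^2\epsilon^{1-\gamma})$.

The covariance inequality for bounded variables also gives $|EQ-EU^2|\le CL^2\epsilon^{1-\gamma}$.

Next, $|\operatorname{Cov}(\eta_i\eta_l,\eta_{i'}\eta_{l'})|$ is at most $CL^4$ times $\alpha_{2,2}$ evaluated at the smallest of the four cross distances. Sum first over the two points attaining that distance, then over their neighbours. This gives $\operatorname{Var}Q\le CL^4v^2/m$. Therefore
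$$|\varphi'(t)+t(EU^2)\varphi(t)|\le C(L^2\epsilon^{1-\gamma}+L^3v^2m^{-1/2})\le Cm^{-(1-\gamma)/24}.$$
Integrating the derivative of $e^{t^2EU^2/2}\varphi(t)$ over $[0,1]$ proves the first bound.

*Moments.* For $x\ge1$ let $F(x)=E\,S^21\{|S|\ge3x\}$. On $\{|S|\ge3x\}$ we have $S^2\le2(S^2-f_{1/x}(S))$. Compare $S$ with a centred Gaussian of the same variance, using the first bound for $S/x$ and (3) with $s=4$. This gives
$$F(x)\le C(x^{-2}+x^2m^{-c}).$$
Since $F$ is nonincreasing, it follows that $F(x)\le C(x^{-2}+m^{-c/2})$. For $x\le m^{(2+\mu)/\mu}$ this is at most $Cx^{-c'}$, with $c'>0$ fixed.

For larger $x$, the trivial bound $\|S\|_{L^{2+\mu}}\le C\sqrt m$ gives $F(x)\le Cm^{1+\mu/2}x^{-\mu}\le Cx^{-\mu/2}$.

So $F$ decays polynomially, uniformly in $m$. Integrating $x^{s-3}F(x)$ proves the second bound for $s>2$ close enough to 2. ∎

Fix this $s$. For every interval $I$ of indices,
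$$\Big\|\max_{I'\subseteq I,\ I'\text{ an interval}}\Big|\sum_{i\in I'}\xi_i\Big|\,\Big\|_{L^s}\le C|I|^{1/2}.\tag{5}$$
Indeed, each $I'$ is a disjoint union of dyadic intervals, at most two of each length. By Lemma 2, the left side is at most $C\sum_{2^v\le|I|}(|I|/2^v)^{1/s}2^{v/2}$, and $s>2$.

**Lemma 3.** *There is $c_0\in(0,1/2]$ such that, for $m$-sums $S_1,\dots,S_J$ with disjoint supports and $0<\tau\le1$,*
$$\Big\|\sum_j\big(f_\tau(S_j)-Ef_\tau(S_j)\big)\Big\|_{L^8}\le C\tau^{-2}\big(\sqrt J+Jm^{-c_0}\big).$$

*Proof.* Let $(G_j)$ be a centred Gaussian vector with the covariance matrix of $(S_j)$. Put $g_j=E\cos\tau G_j$.

Expand $(\sum_j(\cos\tau S_j-g_j))^8$ into $J^8$ products. Each product is a linear combination of terms $e^{\mathrm iS}$, where $S$ is an $m$-sum with constant $8A$, and the coefficients have total modulus at most $2^8$. By Lemma 2, replacing $(S_j)$ by $(G_j)$ changes the expectation of the eighth power by at most $CJ^8m^{-c}$.

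By (1) and disjointness, the covariance matrix has bounded absolute row sums, hence bounded operator norm. So $\sum_j\cos\tau G_j$ is a $C\sqrt J$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, its eighth central moment is at most $CJ^4$.

Finally, centring at the true mean at most doubles the $L^8$ norm. ∎

## 5. Concentration for all numbers of clusters at once

Let $Y_k\in\mathbb R^k$ have coordinates $Y_{kj}=n^{-1/2}\sum_{i\in\mathsf C_{kj}}\xi_i$.

**Proposition 4.** *For any numbering of the points and all integers $1\le K\le n$,*
$$E\max_{K\le k<2K}\Big(\big|\|Y_k\|^2-E\|Y_k\|^2\big|+\|Y_k\|_\infty\Big)\le C\big(K^{-c}+(K/n)^c\big).$$

A union bound over the $K$ values of $k$ would be too costly. We use instead that, inside a window of about $D$ clusters, the $K$ partitions have only polynomially many (in $D$) approximate shapes.

*Proof.* Put
$$m=n/K,\qquad D=\lceil\min(K,m^{2c_0})\rceil,\qquad H=\lceil D^{1/10}\rceil,\qquad\tau=1/H.$$
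Then $D\le K$, $H\le Cm$ and $Dm^{-c_0}\le C\sqrt D$.

For $x\ge0$ let $W(x)=m^{-1/2}\sum_{1\le i\le\min(mx,n)}\xi_i$. With $b=K/k\in(1/2,1]$,
$$\|Y_k\|^2=\frac1K\sum_{j\ge0}\big(W((j+1)b)-W(jb)\big)^2 .\tag{6}$$
The terms with $jb\ge K$ vanish.

*Oscillations.* For an integer $v\ge0$, let $\Omega_v$ be the supremum of $|W(x)-W(x')|$ over $x,x'\in[v,v+5]$. Let $\omega_v$ be the same supremum restricted to $|x-x'|\le3/H$. Apply (5) to $[v,v+5]$, and to $O(H)$ overlapping intervals of length $6/H$ covering it. This gives
$$\|\Omega_v\|_{L^s}\le C,\qquad\|\omega_v\|_{L^s}\le CH^{1/s-1/2}.$$
In particular,
$$E\max_k\|Y_k\|_\infty\le K^{-1/2}E\max_{v<K}\Omega_v\le CK^{1/s-1/2}.$$

*Rounding.* Cover $[0,K)$ by the $\lceil K/D\rceil\le2K/D$ windows $[wD,(w+1)D)$, $w=0,1,\dots$. Fix $k$ and a window. The multiples of $b$ in the window form a progression $x_j=x_0+jb$, $0\le j<J$, with $x_0\in[wD,wD+1)$ and $J\le2D$.

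Round $x_0$ up to $x_0'\in H^{-1}\mathbb Z$, and $b$ up to $b'\in(DH)^{-1}\mathbb Z$. Put $x_j'=x_0'+jb'$. Then
$$0\le x_j'-x_j\le3/H\qquad(0\le j\le J).$$
As $k$ varies, the triple $(x_0',b',J)$ takes at most $4D^2H^2$ values in this window.

Let $S_j=W(x_{j+1})-W(x_j)$ and $S_j'=W(x'_{j+1})-W(x'_j)$. If $x_j\in[v,v+1)$, then (3) gives
$$|S_j^2-f_\tau(S_j')|\le e_v:=4\omega_v\Omega_v+\tau^{s-2}\Omega_v^s,\qquad Ee_v\le CH^{-c}.$$
The variable $e_v$ does not depend on $k$, and each $[v,v+1)$ contains at most two multiples of $b$.

*One window.* Let $R_w$ be the maximum, over the possible triples in window $w$, of
$$\Big|\sum_{j<J}\big(f_\tau(S'_j)-Ef_\tau(S'_j)\big)\Big|.$$
For each triple, the $S_j'$ are $m$-sums with disjoint supports. Lemma 3 therefore gives
$$ER_w\le C(D^2H^2)^{1/8}H^2\sqrt D\le CD^{39/40}.$$

*Summation.* By (6),
$$\max_{K\le k<2K}\big|\|Y_k\|^2-E\|Y_k\|^2\big|\le\frac1K\Big(\sum_wR_w+2\sum_{v<2K}(e_v+Ee_v)\Big).$$
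The right side has expectation at most $C(D^{-1/40}+H^{-c})$. By the choice of $D$ and $H$, this proves the claim. ∎

Summing over $K=\kappa,2\kappa,4\kappa,\dots$ up to $K_n$ gives two geometric series. Hence
$$E\max_{\kappa\le k\le K_n}\Big(\big|\|Y_k\|^2-E\|Y_k\|^2\big|+\|Y_k\|_\infty\Big)\le C\big(\kappa^{-c}+(K_n/n)^c\big).\tag{7}$$

## 6. Proof of Theorem 1

**Lemma 5.** *Under the assumptions of Theorem 1, with $h$ bounded, put $\Delta_{kj}=T_{kj}-Y_{kj}-h/k$. For each of the three tests,*
$$\max_{2\le k\le K_n}\Big(\|\Delta_k\|+\Big|\sum_j\Delta_{kj}\Big|\Big)\to0\quad\text{in probability.}$$

*Proof.* Suppressing the index $k$, put
$$n_j=|\mathsf C_{kj}|,\qquad A_j=n^{-1/2}\sum_{i\in\mathsf C_{kj}}z_iu_i,\qquad B_j=n^{-1/2}\sum_{i\in\mathsf C_{kj}}(z_ix_i'-M).$$
Note that $|n_j-n/k|\le1$. Apply (1) and (7), with $\kappa=1$, to each coordinate of $\zeta_i$. This gives
$$\Gamma:=\max_{k\le K_n}\sum_j(\|A_j\|^2+\|B_j\|^2)=O_P(1).$$

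*IM and CRS.* The matrices $\hat M_j=M+(\sqrt n/n_j)B_j$ satisfy
$$\|\hat M_j-M\|\le2kn^{-1/2}\|B_j\|\le2K_nn^{-1/2}\Gamma^{1/2}=o_P(1).$$
So, with probability tending to one, all of them have uniformly bounded inverses. We have $T_{kj}=\frac n{kn_j}e_1'\hat M_j^{-1}A_j+h/k$ and $Y_{kj}=e_1'M^{-1}A_j$. By Cauchy–Schwarz,
$$\sum_j|\Delta_{kj}|\le C\big(K_nn^{-1/2}\Gamma+K_n^{3/2}n^{-1}\Gamma^{1/2}\big)=o_P(1).$$

*CCE.* By (1), $\hat M-M=O_P(n^{-1/2})$ and $g=\sqrt n(\hat\beta-\beta)=O_P(1)$. Substituting $\hat u_i=u_i-n^{-1/2}x_i'g$ gives
$$\Delta_{kj}=e_1'\Big[(\hat M^{-1}-M^{-1})A_j-n^{-1/2}\hat M^{-1}B_jg+\frac{n_j}n(I-\hat M^{-1}M)g+\Big(\frac1k-\frac{n_j}n\Big)g\Big].$$
As a vector indexed by $j$, each of the four terms has norm $O_P(n^{-1/2})$, uniformly in $k$. Also
$$\sum_j\Delta_{kj}=e_1'(\hat M^{-1}-M^{-1})\,n^{-1/2}\sum_iz_iu_i=O_P(n^{-1/2}).\qquad∎$$

**Lemma 6.** *There is an absolute constant $C$ such that, for $k\ge2$, $T\in\mathbb R^k$, $\sigma>0$ and $\pi\in\{\pi_t,\pi_\pm\}$,*
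$$\Big|\pi(T)-2\Phi\Big(-\Big|\sum_jT_j\Big|\Big/\sigma\Big)\Big|\le C\,\frac{\|T\|_\infty+\big|\|T\|-\sigma\big|}\sigma .$$

*Proof.* We may assume $|\|T\|-\sigma|\le\sigma/2$. Let $w=|\sum_j T_j|/\|T\|$. By the Berry–Esseen theorem,
$$|\pi_\pm(T)-2\Phi(-w)|\le C\sum_j|T_j|^3/\|T\|^3\le C\|T\|_\infty/\|T\|.$$

Next, $t(T)^2=(k-1)w^2/(k-w^2)$ is increasing in $w$. So $\pi_t(T)=P(\sqrt k\,|U_1|\ge w)$, with $U$ uniform on the unit sphere of $\mathbb R^k$. The law of $\sqrt k\,U_1$ is within $C/k$ of $N(0,1)$ in total variation [9], and $1/k\le\|T\|_\infty/\|T\|$.

Finally, $|\Phi(-\lambda w)-\Phi(-w)|\le|\log\lambda|$ for $\lambda>0$. Take $\lambda=\|T\|/\sigma$. ∎

Put $\mathcal E_k=\big|\|Y_k\|-\sigma_n\big|+\|Y_k\|_\infty$. By (D) and (1), $c\le\sigma_n\le C$. By (2), $E\|Y_k\|^2-\sigma_n^2\to0$ uniformly in $k\le K_n$. Thus (7) gives, uniformly in $\kappa$,
$$E\max_{\kappa\le k\le K_n}\mathcal E_k\le C\kappa^{-c}+o(1).\tag{8}$$

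The quantity $\sum_jY_{kj}+h$ does not depend on $k$ and equals $\sqrt n(\hat\theta-\theta_0)+o_P(1)$. So Lemmas 5 and 6 give, uniformly in $2\le k\le K_n$,
$$|p_k-p^*|\le C(\mathcal E_k+|h|k^{-1/2})+o_P(1).\tag{9}$$

**Part (c)** follows from (8) and (9).

For the other parts assume $H_0$. By Lemma 2, $p^*$ is asymptotically uniform on $[0,1]$. For fixed $k$, every fixed linear combination of the $Y_{kj}$ is an $n$-sum. Lemma 2, (1), (2) and (D) therefore give:

**(F)** For fixed $k$, every subsequence has a further subsequence along which $\sigma_n\to\sigma$ and $Y_k\Rightarrow G$. The coordinates of $G$ are independent centred Gaussians, with variances in $[c/k,C/k]$ that sum to $\sigma^2$.

**Part (b).** Let $x=A\sqrt{\log\kappa/\kappa}$, with $A$ a large constant. For $k\ge\kappa$ we have $kx^2\ge\frac12A^2\log k$.

For $G$ as in (F), $\|G\|$ is a $\sqrt{C/k}$-Lipschitz function of a standard Gaussian vector, and $E\|G\|^2=\sigma^2$. Gaussian concentration and a union bound over coordinates give
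$$\limsup_nP(\mathcal E_k\ge x)\le Cke^{-ckx^2}\le Ck^{-2},$$
provided $A$ is large enough.

By (8) and Markov's inequality, there is a fixed $\kappa'\ge\kappa$ with
$$\limsup_nP\Big(\max_{\kappa'\le k\le K_n}\mathcal E_k\ge x\Big)\le1/\kappa.$$
Adding the finitely many $k\in[\kappa,\kappa')$ gives
$$\limsup_nP\Big(\max_{\kappa\le k\le K_n}\mathcal E_k\ge x\Big)\le C/\kappa .$$
By (9), the probability in (b) is then at most $P(p^*\le\alpha+Cx)+C/\kappa+o(1)$. This proves (b).

**Part (a).** Part (b) bounds the rejection probabilities for all $k\ge\kappa$, with $\kappa$ arbitrarily large. So it suffices to treat each fixed $k$.

By Lemma 5 and (F), $T_k\Rightarrow G$ along subsequences. Both $\pi_t$ and $\pi_\pm$ are continuous almost everywhere. Hence, along such a subsequence,
$$\limsup P(p_k\le\alpha)\le P(\pi(G)\le\alpha).$$

For $\pi_\pm$ this is at most $\alpha$, because the law of $G$ is invariant under sign changes. For $\pi_t$ we use the theorem of Bakirov and Székely ([2]; see [12, Theorem 1]). It states that, for independent centred Gaussians with arbitrary positive variances, the two-sided $t$-test at level $\alpha\le2\Phi(-\sqrt3)$ rejects with probability at most $\alpha$. ∎

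## 7. Proof of Theorem 2

Write $z=\Phi^{-1}(1-\alpha/2)$.

### (i) Exponential growth

That expansion obstructs clustering is Leung's observation [13]. We make it quantitative.

Take a sequence of 3-regular expander graphs. Their lazy random walk matrices $\mathsf P$ have all nontrivial eigenvalues in $[0,\lambda]$, for a fixed $\lambda\in(0,1)$. Let $d$ be $\Lambda$ times the graph distance. A ball of radius $r$ has at most $4^{\lfloor r/\Lambda\rfloor}$ points. For large $\Lambda$, this is at most $V(r)$ for every $r$.

Let $u$ be centred Gaussian with covariance $\mathsf P^b+\lambda^bI$, for a fixed integer $b$. The dependence has finite range and the covariance is at least $\lambda^bI$, so (D) holds.

Write $u=\bar u\mathbf 1+v$. Since $\mathbf 1$ is an eigenvector of the covariance, $\bar u$ and $v$ are independent. Moreover $\operatorname{Var}\bar u\ge1/n$ and $\operatorname{Cov}v\preceq2\lambda^bI$.

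The IM and CCE statistics both have the form $t=(\bar u+f(v))/\mathrm{se}(v)$. Let $\bar v_j$ be the cluster means of $v$. For IM and CCE respectively,
$$\mathrm{se}^2\le\frac{\sum_j\bar v_j^2}{k(k-1)},\qquad \mathrm{se}^2=\frac k{k-1}\sum_j\frac{n_j^2}{n^2}\bar v_j^2.$$
Since $E\bar v_j^2\le2\lambda^b/n_j$, in both cases $E\,\mathrm{se}^2\le4\lambda^b/(\epsilon n)$. Conditioning on $v$ and bounding the density of $\bar u$ gives
$$P(|t|\le2/\alpha)\le(4/\alpha)(\lambda^b/\epsilon)^{1/2}\le\epsilon$$
for large $b$.

Every two-sided Student critical value is at most $\cot(\pi\alpha/2)<2/\alpha$. This settles IM and CCE.

For CRS, suppose the IM statistic satisfies $|t|>2/\alpha$, and define $w$ as in Lemma 6.

* If $k\ge2/\alpha$, Chebyshev's inequality gives $\pi_\pm\le w^{-2}\le1/k+1/t^2\le\alpha$.
* If $k<2/\alpha$, then $|t|>k-1$, so $w^2>k-1$. By Cauchy–Schwarz, all $T_j$ then have the same strict sign, and $\pi_\pm=2^{1-k}$. ∎

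### (ii) The ranges of $k$

Take $X=\{1,\dots,n\}\subset\mathbb R$.

*IM and CRS.* Along a subsequence, $k=\lfloor c\sqrt n\rfloor\le K_n$ for some $c>0$. Let $u_i$ be i.i.d. uniform on $\{\pm\frac12\}$, with $z_i=1$ and $x_i=1+u_i$. In terms of cluster means,
$$\hat\theta_j-\theta=\frac{\bar u_j}{1+\bar u_j}=\bar u_j-\bar u_j^2+O(|\bar u_j|^3).$$
The $\bar u_j$ are independent, with $E\bar u_j^2=1/(4n_j)$ and $E\bar u_j^4\le C/n_j^2$. Hence $\sum_jT_{kj}\Rightarrow N(-c/4,1/4)$, while $\|T_k\|\to1/2$ and $\|T_k\|_\infty\to0$ in probability. By Lemma 6, both rejection probabilities tend to $P(|N(-c/2,1)|\ge z)>\alpha$.

*CCE.* Along a subsequence, choose $k\le K_n$ with $cn\le k\le n$. Take a Gaussian location model with variance 1, lag-one covariance $1/3$, and all other covariances zero.

Any partition into $k$ nonempty clusters separates at least $k-1$ adjacent pairs. So
$$E\|Y_k\|^2\le\sigma_n^2-\frac{2(k-1)}{3n}.$$
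Also $\operatorname{Var}\|Y_k\|^2=O(1/k)$ and $n\hat V=\|Y_k\|^2+o_P(1)$. The variance is thus underestimated by a factor bounded away from 1, and the rejection probability has lower limit greater than $\alpha$ along the subsequence. ∎

### (iii) The cost of selection

Let $\mathsf B$ be standard Brownian motion, and put
$$Q_k=\sum_{j=1}^k\big(\mathsf B(j/k)-\mathsf B((j-1)/k)\big)^2.$$
Let $L=\lfloor\kappa^{1/4}\rfloor$ and $g=\lceil\kappa/L\rceil\ge L^3$. We use only the candidates $k=g\ell$ with $L\le\ell\le2L$. We first show that, for large $\kappa$,
$$E\min_\ell Q_{g\ell}\le1-c\sqrt{\log\kappa/\kappa}.\tag{10}$$

Put $\Xi_\ell=\sqrt L(1-Q_\ell)$. These variables are centred and have bounded third absolute moments.

The variance of $Q_\ell-Q_{\ell'}$ is twice the area of the set of $(x,y)\in[0,1]^2$ that share a cell in exactly one of the two grids. Let $\ell<\ell'$. The fractional parts of $j\ell/\ell'$, $0\le j<\ell'$, are uniform on a cyclic group of order at least 2. So at least a third of them lie in $[1/4,3/4]$. Each corresponding cut point $x=j/\ell'$ contributes the square
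$$\Big(x-\frac1{4\ell},\,x\Big)\times\Big(x,\,x+\frac1{4\ell}\Big)$$
to that set, and these squares are disjoint. Hence $\operatorname{Var}(\Xi_\ell-\Xi_{\ell'})\ge1/48$.

By Sudakov's inequality, a centred Gaussian vector with the covariance of $\Xi$ has expected maximum at least $c\sqrt{\log L}$.

By Brownian scaling, $(\sqrt{gL}\,(1-Q_{g\ell}))_\ell$ is $g^{-1/2}$ times a sum of $g$ independent copies of $\Xi$. Following Chatterjee [7], replace these copies one at a time by Gaussians inside
$$F(x)=\rho^{-1}\log\sum_\ell e^{\rho x_\ell},\qquad\rho=\log(L+1).$$
We have $0\le F(x)-\max_\ell x_\ell\le1$, and the third derivative of $F$ in direction $v$ is at most $C\rho^2\|v\|_\infty^3$ in modulus. So the expected maximum changes by at most $2+C\rho^2Lg^{-1/2}=O(1)$. This proves (10).

As $n\to\infty$, the IM and CCE statistics for these finitely many $k$ converge jointly to $\mathsf B(1)/s_k$, where
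$$s_k^2=\frac k{k-1}\Big(Q_k-\frac{\mathsf B(1)^2}k\Big).$$
The $s_k$ are functions of the Brownian bridge, so they are independent of $\mathsf B(1)$.

The critical values satisfy $c_k\le z(1+C/k)$. By (10) and Jensen's inequality, $R=\min_kc_ks_k$ satisfies $ER\le z(1-c\sqrt{\log\kappa/\kappa})$. Since $\Phi(-x)$ is convex for $x\ge0$, the limiting rejection probability is
$$2E\Phi(-R)\ge2\Phi(-ER)\ge\alpha+c_\alpha\sqrt{\log\kappa/\kappa}.$$
The constants are locally uniform in $\alpha$.

For CRS, Chebyshev's inequality shows that $\sum_j|T_{kj}|^3/\|T_k\|^3\le C\kappa^{-1/2}$ for all candidates, outside an event of probability $O(L/\kappa)$. By the proof of Lemma 6, the CRS and IM p-values then differ by at most $C\kappa^{-1/2}$. Apply the IM bound at level $\alpha-C\kappa^{-1/2}$. ∎

## 8. Proof of Theorem 3

### (i) Dimension greater than $\nu-1$

*Balance.* This step is known ([6] for fixed $k$, [14] for growing $k$), and we include a proof.

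Let $R$ be the largest distance from a point to the set of medoids, attained at $x$. The $k$ balls of radius $R$ around the medoids cover $X$, so $R\ge c(n/k)^{1/\delta}\to\infty$.

Deleting a medoid at distance $\rho$ from another one raises the cost by at most $CR^\delta\rho(2R+\rho)$. Adding $x$ then lowers the cost by at least $|B(x,R/3)|R^2/3\ge cR^{\delta+2}$. No swap lowers the cost, so $\rho\ge cR$.

Each cluster therefore contains a ball of radius $cR/3$ and lies in a ball of radius $R$. So all cluster sizes satisfy $n_j\asymp R^\delta\asymp n/k$.

*Boundaries.* Fix $r$. Suppose $i$ is within $r$ of another cluster. For large $n$, that cluster's medoid is within $3R$ of the medoid of $i$, which leaves $O(1)$ possibilities. Moreover, $i$ is within $r$ of the hyperplane bisecting the two medoids.

Points of $X$ are uniformly separated, so such a slab contains $O_r(R^{\nu-1})$ points of the cluster of $i$. Hence, uniformly in $k\le K_n$,
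$$N_r(k)\le C_rkR^{\nu-1}\le C_rnR^{\nu-1-\delta}=o(n).$$
So the left side of (2) tends to zero for these partitions too.

*Size.* It suffices to treat an arbitrary nonrandom sequence $k\le K_n$ that is constant or tends to infinity. Put
$$Y_j=\frac n{kn_j}\,n^{-1/2}\sum_{i\in\mathsf C_j}\xi_i.$$
By (1), $E\sum_j(\|A_j\|^2+\|B_j\|^2)\le C$. The argument of Lemma 5 then gives $\sum_j|T_j-Y_j|=o_P(1)$. For constant $k$, the proof of Theorem 1(a) applies unchanged.

Let $k\to\infty$. The $\sqrt k\,Y_j$ are $m$-sums with $m=n/k$ and disjoint supports. Lemma 2 gives $\|Y\|_\infty=o_P(1)$. By (3) and Lemmas 2 and 3,
$$E\big|\|Y\|^2-E\|Y\|^2\big|\le C\tau^{s-2}+C\tau^{-2}(k^{-1/2}+m^{-c_0}).$$
This tends to zero if $\tau\to0$ slowly enough.

Finally, $\sum_jY_j$ is an $n$-sum. By (2) its variance is $E\|Y\|^2+o(1)$, and $E\|Y\|^2\ge c$. Lemmas 2 and 6 now show that both p-values are asymptotically uniform. ∎

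### (ii) A planar counterexample

Let $N$ be a multiple of 200, and let $I=\mathbb Z\cap([0,2N]\cup[7N,8N))$. Let $X$ consist of two *wings* and a *zigzag*:
$$\{(\pm(100N+x),0):x\in I\},\qquad\{((-1)^v,v):1\le v\le N/100\}.$$
This is a union of five chains, each of order $N$ evenly spaced points, and it has diameter $O(N)$. So it is Ahlfors regular with $\delta=1$.

We claim the optimal medoids are $(\pm102N,0)$. This pair costs at most $400N^3$, while a pair that misses a wing costs at least $3N(99N)^2$. So an optimal pair has one medoid in each wing.

The mean $\bar x$ of $I$ lies in $[3N,3.2N]$. Moving a medoid from $2N$ to another $x\in I$ raises its wing's cost by
$$|I|\,(x-2N)(x+2N-2\bar x)\ge6N^2|x-2N|.$$
It lowers the zigzag's cost by at most $(N/100)\cdot220N\,|x-2N|$, which is smaller. This proves the claim.

The two clusters thus have equal size and take alternate points of the zigzag. Consider a location model with i.i.d. $N(0,1)$ errors. Add an independent common $N(0,\Lambda^2)$ shock to each zigzag pair $\{2j-1,2j\}$. The dependence has finite range, and (D) holds.

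The two cluster sums $S_1,S_2$ have variance $n/2+\Lambda^2N/200$ and covariance $\Lambda^2N/200$. Their correlation $\rho$ tends to 1 as $\Lambda\to\infty$, uniformly in $N$. The IM statistic $(S_1+S_2)/|S_1-S_2|$ is $\sqrt{(1+\rho)/(1-\rho)}$ times a standard Cauchy variable. So the rejection probability is arbitrarily close to 1 for large fixed $\Lambda$. ∎

## 9. Scope

All size guarantees are asymptotic, with the constants in (D) fixed. No finite-sample advantage over $k$-medoids is claimed. For bounded $k$, IM and CCE keep the level restriction $\alpha\le2\Phi(-\sqrt3)$ that IM has in [6, 12]. When $\hat k$ stays bounded, Theorem 2(iii) shows that some restriction on the selection rule is needed for exact size control. Theorem 1(c) is an analogue, for cluster-based tests, of uniform-in-bandwidth consistency for kernel estimators [10].
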